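# Sharp admissibility criteria for $(\mu,\nu)$-dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backes and Dragičević related $(\mu,\nu)$-dichotomies of linear difference equations to the admissibility of two or three pairs of weighted spaces. They require the dichotomy exponent $\lambda$ to exceed the growth exponent $\varepsilon$ of $\nu$, and passing to admissibility and back recovers only exponents below $\lambda-\varepsilon$. Using the equation and its adjoint, we prove an equivalence with the same exponent on both sides, for all $\mu$, $\nu$ and $\lambda$. For criteria involving only the equation itself, we reach the range $\lambda>\varepsilon/2$, recover every exponent below $\lambda$, and show that this range is optimal. We determine all $(\mu,\nu)$ for which one pair suffices. For the standard nonuniform dichotomies we find the least number of pairs needed, which is two, three or uncountable.

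## 1. Introduction

### 1.1 Setting

Let $I=\mathbb N=\{0,1,\dots\}$ or $I=\mathbb Z$. The *ends* of $I$ are $+\infty$ and, if $I=\mathbb Z$, also $-\infty$. Fix a sequence $\nu_n\ge1$ and a positive, strictly increasing sequence $\mu_n$. Put
$$t_n=\log(\mu_n/\mu_0),\qquad K_\lambda(m,n)=\nu_ne^{-\lambda|t_m-t_n|}.$$
We assume that $\mu$ is a growth rate, that is, $|t_n|\to\infty$ at each end. When $\lambda>0$ is fixed, we write $\omega_n=e^{\lambda|t_n|}$.

A *system* is a sequence $(A_n)_{n\in I}$ of bounded operators on a Banach space $X$, together with a closed subspace $Z\subset X$ if $I=\mathbb N$. Neither invertibility nor bounded growth is assumed. Write $\mathcal A(m,n)=A_{m-1}\cdots A_n$ for $m>n$ and $\mathcal A(n,n)=\mathrm{Id}$.

A *splitting* is a sequence of bounded projections $P_n=\mathrm{Id}-Q_n$ such that $A_nP_n=P_{n+1}A_n$, each $A_n\colon\ker P_n\to\ker P_{n+1}$ is bijective, and $\ker P_0=Z$ if $I=\mathbb N$. Its *Green function* is
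$$G(m,n)=\begin{cases}\mathcal A(m,n)P_n,&m\ge n,\\ -\big(\mathcal A(n,m)|_{\ker P_m}\big)^{-1}Q_n,&m<n.\end{cases}$$
Let $\mathcal D_\lambda$ be the class of systems having a splitting with $\|G(m,n)\|\le DK_\lambda(m,n)$ for some $D$ and all $m,n$. Put $\mathcal D=\bigcup_{\lambda>0}\mathcal D_\lambda$. Thus $(A_n)$ has a $(\mu,\nu)$-dichotomy with exponent $\lambda$ in the sense of [1] exactly when it lies in $\mathcal D_\lambda$ (for some $Z$, if $I=\mathbb N$).

We consider the inhomogeneous equation in $X$ and its adjoint in $X^*$:
$$x_{n+1}-A_nx_n=y_{n+1}\quad(n\in I),\qquad x_0-y_0\in Z\ \text{ if } I=\mathbb N,\tag{E}$$
$$\phi_n-A_n^*\phi_{n+1}=g_n\quad(n\in I),\qquad \phi_0\in Z^\perp\ \text{ if } I=\mathbb N.\tag{E*}$$
Let $\delta_n$ be the $n$-th unit sequence. On $\mathbb N$, the paper [1] takes $y_0=0$. The two conventions are equivalent: replace $(x,y)$ by $(x-\delta_0y_0,\ y-\delta_0y_0+\delta_1A_0y_0)$.

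A *lattice* is a Banach space $E$ of scalar sequences on $I$ that contains every $\delta_n$ and has the following property: if $|a|\le|b|$ and $b\in E$, then $a\in E$ and $\|a\|_E\le\|b\|_E$. The $X$-valued sequences with $(\|x_n\|)_n\in E$ form a Banach space $E(X)$ with continuous coordinates.

A pair of lattices $(E,F)$ is *properly admissible* for a system if (E) has exactly one solution $x\in F(X)$ for each $y\in E(X)$. For a nonempty family $\mathcal F$ of pairs, $\operatorname{Adm}(\mathcal F)$ is the class of systems for which every pair in $\mathcal F$ is properly admissible.

For a positive weight $w$, the lattices $\ell^1(w)$, $\ell^\infty(w)$ and $c_0(w)$ consist of the sequences $a$ with $wa$ in $\ell^1$, $\ell^\infty$ and $c_0$ respectively. We set
$$\Pi(w)=\big(\ell^1(\nu w),\ \ell^\infty(w)\big).$$

### 1.2 Previous results

To my knowledge, the best result for general $(\mu,\nu)$ is the following.

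> **Theorem (Backes–Dragičević [1, Theorems 3.1, 3.2, 4.1, 4.2 and their proofs]).** Suppose that $\nu_n\le Ce^{\varepsilon|t_n|}$ and $0<\beta<\lambda-\varepsilon$. Let $\mathcal F$ consist of $\Pi(e^{\beta t})$ and $\Pi(e^{-\beta t})$, together with $\Pi(e^{-\beta|t|})$ if $I=\mathbb Z$. Then $\mathcal D_\lambda\subset\operatorname{Adm}(\mathcal F)\subset\mathcal D_\beta$. The second inclusion needs no hypothesis on $\nu$.

This gives no necessary condition when $\lambda\le\varepsilon$. Its two implications are also not converses of each other, since the exponent drops by more than $\varepsilon$.

Exponential rates were treated without Lyapunov norms by Zhou and Zhang [11], Dragičević, Zhang and Zhou [6, 7], and Wu and Xia [10]. General rates were treated with Lyapunov norms by Dragičević, Jurčević Peček and Lupa [4], who use two admissibility conditions, and by Silva [9], who assumes bounded growth.

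More recently, Dragičević and Silva [5] transferred continuous-time criteria from exponential to general rates by rescaling time. Chen and Zhang [2] used two pairs with weights $e^{b|t|}$ to recover every exponent below $\lambda$ for *uniform* exponential dichotomies of delay equations.

### 1.3 New results

The first theorem removes both the hypothesis on $\nu$ and the loss of exponent.

**Theorem A.** *Let $\mu$, $\nu$ and $\lambda>0$ be arbitrary. A system belongs to $\mathcal D_\lambda$ if and only if the following hold.*

- (a) *For each $y\in\ell^1(\nu\omega)(X)$, equation (E) has a solution $x^y\in\ell^\infty(\omega)(X)$.*
- (b) *For each $g\in\ell^1(\omega)(X^*)$, the adjoint equation has a solution $\phi^g\in\ell^\infty(\omega/\nu)(X^*)$.*
- (c) *The maps $y\mapsto x^y$ and $g\mapsto\phi^g$ can be chosen so that $\liminf|\langle\phi^g_n,x^y_n\rangle|=0$ at each end, for all $y$ and $g$.*

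*Condition (c) is automatic if*
$$\liminf\ \nu_ne^{-2\lambda|t_n|}=0\quad\text{at each end.}\tag{U}$$

No uniqueness, linearity or continuity is assumed in (a)–(c). Example 3 shows that (c) cannot be dropped in general.

The remaining theorems concern criteria of the same kind as in [1], which use only proper admissibility for (E).

**Theorem B.** *Let $\lambda>0$.*

1. *If (U) holds, there is a family $\mathcal F$ of three pairs $\Pi(w)$, depending only on $\mu,\nu,\lambda$, such that*
$$\mathcal D_\lambda\subset\operatorname{Adm}(\mathcal F)\subset\bigcap_{0<\beta<\lambda}\mathcal D_\beta.$$
2. *If (U) holds, there is a family $\mathcal F$ of pairs $\Pi(w)$ with $\operatorname{Adm}(\mathcal F)=\mathcal D_\lambda$.*
3. *If $0<\beta\le\lambda$ and $\liminf\nu_ne^{-(\lambda-\beta)|t_n|}<\infty$ at each end, there is a family $\mathcal F$ of two pairs with $\mathcal D_\lambda\subset\operatorname{Adm}(\mathcal F)\subset\mathcal D_\beta$.*
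4. *If (U) fails, no pair of lattices is properly admissible for all systems in $\mathcal D_\lambda$.*

Suppose that $\nu_n\le Ce^{\varepsilon|t_n|}$, even if only along a sequence tending to each end. Then (U) holds for all $\lambda>\varepsilon/2$. So for each $\alpha\ge\varepsilon/2$, a system has a dichotomy with some exponent greater than $\alpha$ *if and only if* the three pairs in part 1 are properly admissible for some $\lambda>\alpha$. The case $\alpha=\varepsilon$ characterizes exactly the class assumed in [1].

**Theorem C.** *The following are equivalent.*

1. *Some single pair of lattices satisfies $\operatorname{Adm}(E,F)=\mathcal D$.*
2. *Some single pair of lattices satisfies $\mathcal D_\lambda\subset\operatorname{Adm}(E,F)\subset\mathcal D$ for some $\lambda>0$.*
3. *There is $M\ge1$ such that every closed interval of length $M$ in the convex hull of $\{t_n\}$ contains a point $t_p$ with $\nu_p\le M$.*

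*In that case one can take $F=\ell^\infty$ and*
$$\|y\|_E=\sup_{j\in\mathbb Z}\ \sum_{n:\ j\le t_n<j+1}\nu_n|y_n|.\tag{1}$$

For $\nu\equiv1$, condition 3 says that $\sup_n\mu_{n+1}/\mu_n<\infty$. Thus one pair characterizes uniform polynomial or logarithmic dichotomies without bounded growth, whereas no single pair works for $\mu_n=e^{e^n}$.

**Theorem D.** *Let $\sup_n\mu_{n+1}/\mu_n<\infty$ and $\nu_n=e^{\varepsilon|t_n|}$ with $\varepsilon>0$. For $0<\beta\le\lambda$, consider families of lattice pairs with $\mathcal D_\lambda\subset\operatorname{Adm}(\mathcal F)\subset\mathcal D_\beta$. Such a family exists if and only if $\lambda>\varepsilon/2$. In that case its least possible cardinality is*
$$\begin{cases}2,&\beta\le\lambda-\varepsilon,\\ 3,&\lambda-\varepsilon<\beta<\lambda,\\ \text{uncountable},&\beta=\lambda.\end{cases}$$

This covers nonuniform exponential, polynomial and logarithmic dichotomies. It shows that the loss of $\varepsilon$ in [1] is unavoidable with two pairs. It also explains why the exact criterion of Theorem A uses the adjoint.

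The lower bounds use only systems of dimension at most two. They concern lattices chosen independently of the system, so they do not apply to spaces built from Lyapunov norms.

**Sources of ideas.** Section 2 is the standard Perron argument, as in [1], in a slightly more abstract form. Duality between an equation and its adjoint, and the continuous-time model for the space (1), go back to Massera and Schäffer [8]; see also [3]. Condition (c) is modelled on separated boundary conditions in Weyl's limit-circle theory. Weights $e^{\pm\beta|t|}$, as in Theorem B(3), are used in [2, 7].

Below, $C$ denotes a constant that may change from line to line.

## 2. Green functions

For any splitting, the definitions give
$$G(m+1,n)-A_mG(m,n)=\delta_{m+1,n}\mathrm{Id},\qquad G(m,n)-G(m,n+1)A_n=\delta_{m,n}\mathrm{Id},\tag{2}$$
$$G(m,p)G(p,n)=\begin{cases}G(m,n),&n\le p\le m,\\-G(m,n),&m<p<n,\\0,&\text{otherwise.}\end{cases}\tag{3}$$

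**Lemma 1.** *Let $G$ be the Green function of a splitting.*

- (i) *The sequences $(Gy)_m=\sum_nG(m,n)y_n$ and $(G^*g)_n=\sum_mG(m,n)^*g_m$ solve (E) and its adjoint respectively, whenever the series converge absolutely.*
- (ii) *Suppose $\|G\|\le DK_\lambda$. If $x$ solves (E) with $y=0$, and $\liminf\nu_ne^{-\lambda|t_n|}\|x_n\|=0$ at each end, then $x=0$.*
- (iii) *If $\|G(m,n)\|\le CK_\beta(m,n)$ whenever $mn\ge0$, then the system is in $\mathcal D_\beta$.*

*Proof.* (i) The recurrences follow from (2). On $\mathbb N$, the operators $G(0,0)-\mathrm{Id}$ and $G(0,n)$, $n\ge1$, take values in $Z$, and each $G(m,0)$ vanishes on $Z$. This gives the boundary conditions.

(ii) We have $Q_mx_m=-G(m,n)x_n$ for $n>m$, and $P_mx_m=G(m,n)x_n$ for $n\le m$. Moreover,
$$\|G(m,n)x_n\|\le De^{\lambda|t_m|}\nu_ne^{-\lambda|t_n|}\|x_n\|.$$
Letting $n\to+\infty$ along a subsequence gives $Q_mx_m=0$. To obtain $P_mx_m=0$, let $n\to-\infty$ along a subsequence if $I=\mathbb Z$, and take $n=0$ if $I=\mathbb N$.

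(iii) If $mn<0$, then (3) with $p=0$ gives $\|G(m,n)\|\le C^2\nu_0K_\beta(m,n)$. ∎

**Lemma 2.** *Let $\mathcal X$ be a linear space of $X$-valued sequences that contains the finitely supported ones and is closed under multiplication by indicator functions. Suppose that (E) has exactly one solution in $\mathcal X$ for each finitely supported $y$. Then there are linear projections $P_n$ with all the properties of a splitting except possibly boundedness, and the solution for $y=\delta_nv$ is $G(\cdot,n)v$.*

*Proof.* Let $S_n$ be the space of $v$ whose forward orbit $(\mathcal A(m,n)v)_{m\ge n}$, extended by zero, lies in $\mathcal X$. Call $z\in\mathcal X$ a *history at time $n$* if $z_{m+1}=A_mz_m$ for all $m<n$, and $z_0\in Z$ when $I=\mathbb N$. Let $U_n$ be the space of values $z_n$ of such histories. Changing one entry of a sequence preserves $\mathcal X$. Hence $A_nS_n\subset S_{n+1}$ and $A_nU_n=U_{n+1}$, and $U_0=Z$ if $I=\mathbb N$.

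Let $z$ be a history at time $n$ with $z_n\in S_n$. Joining $(z_m)_{m<n}$ to the forward orbit of $z_n$ gives a solution in $\mathcal X$ with $y=0$. Therefore $z_m=0$ for all $m\le n$. This shows that $S_n\cap U_n=\{0\}$. Applied at time $n+1$ with $z_{n+1}=0$, it also shows that $A_n$ is injective on $U_n$.

Now let $x\in\mathcal X$ be the solution for $y=\delta_nv$. Then $x_n\in S_n$, and $x-\delta_nv$ is a history at time $n$. Hence $X=S_n\oplus U_n$, and the projection onto $S_n$ along $U_n$ satisfies $P_nv=x_n$. For $m\ge n$ we get $x_m=\mathcal A(m,n)P_nv$. For $m<n$ we have $x_m\in U_m$ and $\mathcal A(n,m)x_m=-Q_nv$. Thus $x=G(\cdot,n)v$. ∎

Suppose that $(E,F)$ is properly admissible. The solution operator $T\colon E(X)\to F(X)$ has closed graph, because (E) passes to coordinatewise limits. So $T$ is bounded. Lemma 2 with $\mathcal X=F(X)$ then gives a splitting with
$$T(\delta_nv)=G(\cdot,n)v,\qquad\|G(m,n)\|\le\|T\|\,\frac{\|\delta_n\|_E}{\|\delta_m\|_F}.\tag{4}$$
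For $\Pi(w)$ the bound is $C\nu_nw_n/w_m$. By uniqueness, two properly admissible pairs with nested output spaces give the same $G$.

## 3. Proof of Theorem A

Under (a) and (b) we have $|\langle\phi^g_n,x^y_n\rangle|\le C_{g,y}\,\nu_n\omega_n^{-2}$. Hence (U) implies (c).

**Necessity.** Suppose $\|G\|\le DK_\lambda$, and put $x^y=Gy$ and $\phi^g=G^*g$. We have
$$K_\lambda(m,n)\le\nu_n\min\{\omega_n/\omega_m,\ \omega_m/\omega_n\},\quad\text{with equality if }mn\ge0.\tag{5}$$
So Lemma 1(i) gives (a) and (b). Next,
$$\langle\phi^g_p,x^y_p\rangle=\sum_{m,n}\langle g_m,G(m,p)G(p,n)y_n\rangle.$$
By (3), each term vanishes for large $|p|$ and is bounded by $D\|g_m\|\,\nu_n\|y_n\|$. This bound is summable over $(m,n)$, so dominated convergence gives (c).

**Sufficiency.** Fix choices as in (c). Let
$$\mathcal X=\{x\in\ell^\infty(\omega)(X):\ \langle\phi^g_n,x_n\rangle\to0\text{ at each end, for every }g\}.$$
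This linear space contains the finitely supported sequences and is closed under multiplication by indicator functions.

Let $x\in\ell^\infty(\omega)(X)$ solve (E) with $y\in\ell^1(\nu\omega)(X)$. The two equations give
$$\langle\phi^g_{n+1},x_{n+1}\rangle-\langle\phi^g_n,x_n\rangle=\langle\phi^g_{n+1},y_{n+1}\rangle-\langle g_n,x_n\rangle.\tag{6}$$
Both terms on the right are absolutely summable, so $\langle\phi^g_n,x_n\rangle$ has a limit at each end. By (c), it follows that $x^y\in\mathcal X$.

For any solution $x\in\mathcal X$, summing (6) gives
$$\sum_n\langle g_n,x_n\rangle=\sum_n\langle\phi_n^g,y_n\rangle=:B(g,y).\tag{7}$$
On $\mathbb N$ we used here that $\langle\phi^g_0,x_0\rangle=\langle\phi^g_0,y_0\rangle$. Taking $g=\delta_mf$ with $f\in X^*$ shows that $x^y$ is the only solution in $\mathcal X$. Lemma 2 therefore applies, and
$$B(\delta_mf,\delta_nv)=\langle f,G(m,n)v\rangle.$$

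Consider the functionals $y\mapsto\omega_mB(\delta_mf,y)$, where $m\in I$ and $\|f\|\le1$. The second sum in (7) shows that each is linear and continuous on $\ell^1(\nu\omega)(X)$. The first sum and (a) show that the family is pointwise bounded. Applying the uniform boundedness principle and evaluating at $y=\delta_nv$, we get
$$\omega_m\|G(m,n)\|\le C\nu_n\omega_n.$$

Similarly, consider the functionals $g\mapsto(\omega_n/\nu_n)B(g,\delta_nv)$, where $n\in I$ and $\|v\|\le1$. They are linear and continuous on $\ell^1(\omega)(X^*)$ by the first sum. They are pointwise bounded by the second sum and (b). Hence
$$(\omega_n/\nu_n)\|G(m,n)\|\le C\omega_m.$$
In particular, $P_n=G(n,n)$ is bounded. By (5) and Lemma 1(iii), the system is in $\mathcal D_\lambda$. ∎

**Example 3.** Let $I=\mathbb Z$ and $\nu=\omega^2$. Put $h_n=0$ for $n\ge0$ and $h_n=(-1)^n\lambda|t_n|$ for $n<0$. Consider the scalar system $A_n=u_{n+1}/u_n$ with $u_n=e^{h_n}/\omega_n$. It has exactly two splittings, with Green functions
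$$G^s(m,n)=\mathbf 1_{m\ge n}\,u_m/u_n,\qquad G^u(m,n)=-\mathbf 1_{m<n}\,u_m/u_n.$$
Since $|h_m-h_n|\le2\lambda|t_{\min(m,n)}|$, we have $|G^s(m,n)|\le\nu_n\omega_n/\omega_m$ and $|G^u(m,n)|\le\nu_n\omega_m/\omega_n$. By Lemma 1(i), the first bound gives (a) and the second gives (b).

However, $G^s(0,n)=\nu_n$ for odd $n<0$, and $|G^u(m,0)|=1$ for even $m<0$. So the system is not in $\mathcal D$.

## 4. Proof of Theorem B, parts 1–3

Let $\mathcal W$ be the set of weights $w$ such that
$$\frac{w_m}{w_n}\le e^{\lambda|t_m-t_n|}\ \text{ for all }m,n,\qquad\liminf\frac{\nu_ne^{-\lambda|t_n|}}{w_n}=0\ \text{ at each end}.$$
For $w\in\mathcal W$, the pair $\Pi(w)$ is properly admissible for every system in $\mathcal D_\lambda$. Indeed, the first condition gives
$$w_m\|(Gy)_m\|\le D\sum_n\nu_nw_n\|y_n\|,\tag{8}$$
and the second gives uniqueness by Lemma 1(ii).

**Construction of weights.** Assume (U), so that $\omega\in\mathcal W$. The weight $1/\omega$ would give the exact backward estimate, but it is not in $\mathcal W$. We therefore follow $1/\omega$ most of the time and reverse the slope on intervals just long enough to restore uniqueness.

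We describe the construction and the estimates for $n\ge0$. If $I=\mathbb Z$, the same is done independently for $n\le0$, with $|t_n|$ in place of $t_n$. The two halves of each weight agree at $n=0$, where both equal $1$.

Call an interval $[a,t_n]\subset[0,\infty)$ *$k$-good* if $t_n>a$ and $\nu_ne^{-2\lambda(t_n-a)}\le1/k$. By (U), every $a\ge0$ is the left endpoint of a $k$-good interval, for every $k$. For a countable union of intervals $J\subset[0,\infty)$, put
$$w^J_n=\exp\big(-\lambda t_n+2\lambda\,|J\cap[0,t_n]|\big),$$
where $|\cdot|$ is Lebesgue measure. Then $w^J\le\omega$, and $\log w^J$ is $\lambda$-Lipschitz in $t$. Also,
$$\nu_ne^{-\lambda t_n}/w^J_n=\nu_ne^{-2\lambda|J\cap[0,t_n]|}.$$
So $w^J\in\mathcal W$ whenever $J$ contains $k$-good intervals for arbitrarily large $k$.

Suppose that $\Pi(\omega)$ and $\Pi(w^J)$ are both properly admissible. They have the same Green function, since $\ell^\infty(\omega)\subset\ell^\infty(w^J)$. By (4),
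$$\|G(m,n)\|\le CK_\lambda(m,n)\qquad(0\le n\le m),\tag{9}$$
$$\|G(m,n)\|\le C_JK_\lambda(m,n)\,e^{2\lambda|J\cap[t_m,t_n]|}\qquad(0\le m<n).\tag{10}$$

**Part 1.** Choose $k$-good intervals $[a_k,b_k]$, $k\ge1$, with $a_1=0$ and $a_k=kb_{k-1}$ for $k\ge2$. Let $J_1$ be their union over odd $k$ and $J_2$ their union over even $k$. Take
$$\mathcal F=\{\Pi(\omega),\ \Pi(w^{J_1}),\ \Pi(w^{J_2})\}.$$
All three weights lie in $\mathcal W$, so $\mathcal D_\lambda\subset\operatorname{Adm}(\mathcal F)$.

Conversely, consider a system in $\operatorname{Adm}(\mathcal F)$. Let $0\le m<n$ and $a_k\le t_n<a_{k+1}$ with $k\ge2$. Choose $i\in\{1,2\}$ of parity opposite to $k$. Then $J_i\cap[0,t_n]\subset[0,b_{k-1}]\subset[0,t_n/k]$, so
$$|J_i\cap[t_m,t_n]|\le\max\{t_n/k-t_m,\,0\}\le(t_n-t_m)/k.$$
Fix $0<\beta<\lambda$. By (10), $\|G(m,n)\|\le CK_\beta(m,n)$ as soon as $2\lambda/k\le\lambda-\beta$. This excludes only finitely many pairs $0\le m<n$, which we absorb into $C$. With (9) and Lemma 1(iii), it follows that the system is in $\mathcal D_\beta$.

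**Part 2.** Take $\mathcal F=\{\Pi(w):w\in\mathcal W\}$, so that $\mathcal D_\lambda\subset\operatorname{Adm}(\mathcal F)$. Consider a system in $\operatorname{Adm}(\mathcal F)$. By (9) and Lemma 1(iii), it suffices to bound
$$R_n=\max_{0\le m<n}\|G(m,n)\|/K_\lambda(m,n).$$
Suppose that $R_n$ is unbounded. Starting from $a_1=0$, choose in turn a $k$-good interval $[a_k,b_k]$ and an index $n_k$ with $t_{n_k}>b_k$ and $R_{n_k}\ge ke^{2\lambda b_k}$, and then set $a_{k+1}=t_{n_k}$.

For $J=\bigcup_k[a_k,b_k]$ we have $w^J\in\mathcal W$ and $|J\cap[0,t_{n_k}]|\le b_k$. So (10) gives $R_{n_k}\le C_Je^{2\lambda b_k}$ for all $k$, a contradiction.

**Part 3.** Take the pairs $\Pi(e^{\beta|t|})$ and $\big(\ell^1(\nu e^{-\beta|t|}),\,c_0(e^{-\beta|t|})\big)$. Consider a system in $\mathcal D_\lambda$. The first pair is properly admissible because $e^{\beta|t|}\in\mathcal W$.

For the second pair, (8) holds with $w=e^{-\beta|t|}$. Finitely supported inputs are dense in $\ell^1(\nu w)(X)$ and have bounded outputs, so $G$ maps this space into $c_0(w)(X)$. Uniqueness follows from Lemma 1(ii) and the hypothesis on $\nu$.

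Conversely, the two output spaces are nested, so (4) gives $\|G(m,n)\|\le C\nu_ne^{\pm\beta(|t_n|-|t_m|)}$ with both signs. Lemma 1(iii) finishes the proof. ∎

## 5. Restrictions on arbitrary lattice pairs

Fix $\lambda>0$. Call a pair *universal* if it is properly admissible for every system in $\mathcal D_\lambda$ of dimension at most two.

We use the following scalar systems. For $\sigma=\pm1$ and a positive sequence $v$, define $\Sigma(\sigma,v)$ by
$$u_n=e^{-\sigma\lambda t_n}v_n,\qquad A_n=u_{n+1}/u_n.$$
Give it the splitting $P_n=1$ if $\sigma=1$ and $P_n=0$ if $\sigma=-1$. On $\mathbb N$, take $Z=\ker P_0$. Then $|G(n,n)|\le1$, and for $m\ne n$,
$$|G(m,n)|=\begin{cases}e^{-\lambda|t_m-t_n|}\,v_m/v_n,&\sigma(m-n)>0,\\0,&\sigma(m-n)<0.\end{cases}\tag{11}$$
The solutions of (E) with $y=0$ are the multiples of $u$. The exception is the case $I=\mathbb N$, $\sigma=1$, where only the zero solution is allowed.

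**Lemma 4.** *Let $(E,F)$ be universal.*

- (i) *No restriction of $\omega/\nu$ to an infinite half-line of $I$ belongs to $F$.*
- (ii) *The kernel $K_\lambda$ defines a bounded operator $E\to F$. In particular, $1/\omega\in F$.*
- (iii) *The numbers $w_n=\|(e^{-\lambda|t_m-t_n|})_m\|_F$ are finite and satisfy*
$$w_m/w_n\le e^{\lambda|t_m-t_n|},\qquad\|\delta_n\|_F\le w_n,\qquad\nu_nw_n|y_n|\le C\|y\|_E.$$

We call $w$ the *profile* of the pair.

*Proof.* (i) Put $v_n=1/\nu_n$ for $n\ge0$. If $I=\mathbb Z$, choose $v_0\ge v_{-1}\ge v_{-2}\ge\dots>0$ so small that $\sum_{n<0}v_n\|\delta_n\|_F<\infty$. Then $v_m\le\nu_nv_n$ for $m<n$, so $\Sigma(-1,v)\in\mathcal D_\lambda$ by (11).

Uniqueness gives $u\notin F$. Since $u\mathbf 1_{n<0}\in F$, we conclude that $(\omega/\nu)\mathbf 1_{n\ge0}\notin F$. The left half-line of $\mathbb Z$ is treated symmetrically, with $\sigma=1$. Changing finitely many entries does not affect membership in $F$.

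(ii) In the plane with the maximum norm, let $s=(1,0)$ and $r_n=(1,1/\nu_n)$. Define
$$A_ns=e^{-\lambda(t_{n+1}-t_n)}s,\qquad A_nr_n=e^{\lambda(t_{n+1}-t_n)}r_{n+1},$$
with $Z=\operatorname{span}(r_0)$ on $\mathbb N$. Since $(a,b)=(a-\nu_nb)s+\nu_nb\,r_n$, the projections onto $s$ along $r_n$ give $\|G\|\le2K_\lambda$.

Let $0\le y\in E$. Write the solution in $F(X)$ for the input $(0,-y_n)=\nu_ny_n(s-r_n)$ as $x_n=\xi_ns+\eta_nr_n$. We may take $\xi$ and $\eta$ real. The coordinates $\xi+\eta$ and $\eta/\nu$ lie in $F$, and hence so does $\xi/\nu$. Equation (E) reads
$$e^{\lambda t_{n+1}}\xi_{n+1}-e^{\lambda t_n}\xi_n=e^{\lambda t_{n+1}}\nu_{n+1}y_{n+1}\ge0,$$
$$e^{-\lambda t_n}\eta_n-e^{-\lambda t_{n+1}}\eta_{n+1}=e^{-\lambda t_{n+1}}\nu_{n+1}y_{n+1}\ge0.$$
If some $\eta_p<0$, then $|\eta_n|\ge ce^{\lambda t_n}$ for all $n\ge p$ with $c>0$, contradicting (i). So $\eta\ge0$. On $\mathbb Z$, the same argument on the left half-line gives $\xi\ge0$. On $\mathbb N$, the boundary condition gives $\xi_0=\nu_0y_0$.

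Summing the recurrences now yields
$$\xi_m\ge\sum_{n\le m}K_\lambda(m,n)y_n,\qquad\eta_m\ge\sum_{n>m}K_\lambda(m,n)y_n.$$
Thus $K_\lambda y\le\xi+\eta\in F$.

If $K_\lambda$ were unbounded, there would be $y^k\ge0$ with $\|y^k\|_E\le2^{-k}$ and $\|K_\lambda y^k\|_F\ge k$. Then $K_\lambda(\sum_ky^k)\in F$ would dominate every $K_\lambda y^k$, which is impossible. Finally, $K_\lambda\delta_0=\nu_0/\omega$.

(iii) Finiteness and the last inequality follow from (ii) and $(K_\lambda|y|)_m\ge\nu_n|y_n|e^{-\lambda|t_m-t_n|}$. The other two inequalities follow by comparing sequences pointwise. ∎

**Proof of Theorem B, part 4.** If (U) fails at an end, then $\omega/\nu\le C/\omega$ on the corresponding half-line. For a universal pair, this contradicts Lemma 4(i) and (ii). ∎

The next lemma builds a system that violates the dichotomy bound only at isolated entries of $G$, in a way that the given pairs cannot detect.

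**Lemma 5.** *Let $(E_i,F_i)$ be finitely many universal pairs, with profiles $w^i$. Let $B_k\subset I$ be integer intervals with endpoints $m_k\neq n_k$, in either order, such that $\operatorname{dist}(0,B_k)\to\infty$. Put $d_k=|t_{m_k}-t_{n_k}|$. Suppose that $0<f_k\le1$ and:*

- (α) *$\sum_kf_k\,w^i_{m_k}/w^i_{n_k}<\infty$ for each $i$;*
- (β) *$\nu_j\ge e^{\lambda d_k}$ for all $j$ strictly between $m_k$ and $n_k$.*

*Then there is a scalar system for which all the pairs are properly admissible, and which lies outside $\mathcal D_\beta$ for every $\beta>0$ with $f_ke^{\beta d_k}\to\infty$. On $\mathbb N$, it lies outside these classes for either choice of $Z$.*

*Proof.* Passing to a subsequence, assume that the $B_k$ are disjoint and that $\sigma=\operatorname{sign}(m_k-n_k)$ is constant. Say that $m$ is *downstream* of $n$ if $\sigma(m-n)>0$. Partition $I$ into blocks, namely the $B_k$ and the remaining singletons. On $B_k$ define
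$$v_{n_k}=c_k/\nu_{n_k},\qquad v_{m_k}=c_kf_ke^{\lambda d_k},\qquad v_j=c_k\ \text{ for the other }j\in B_k,$$
with $c_k>0$. On each singleton, $v$ is a free positive constant.

Choose these constants recursively, moving outward from the block containing $0$. At each step, make the downstream drop between adjacent blocks so large that the following hold.

1. The maximum of $v$ on a block is at most its minimum on the adjacent upstream block.
2. If $m=n+\sigma$ and $n$ lie in different blocks, then $u_n/u_m\ge|m|\nu_m$.
3. If $I$ has an upstream end, then $u_j\|\delta_j\|_{F_i}\to\infty$ at that end, for each $i$.

Consider $\Sigma(\sigma,v)$. By property 1 and (β), we have $v_m\le\nu_nv_n$ whenever $m$ is downstream of $n$, except possibly when $(m,n)=(m_k,n_k)$. So by (11), $|G|\le K_\lambda$ away from these entries, while
$$|G(m_k,n_k)|=f_k\nu_{n_k}.\tag{12}$$
For $y\in E_i$, it follows that
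$$\sum_n|G(\cdot,n)y_n|\le K_\lambda|y|+\sum_kf_k\nu_{n_k}|y_{n_k}|\,\delta_{m_k}.$$
By Lemma 4, the first term lies in $F_i$, and the $k$-th term of the series has norm at most $Cf_k(w^i_{m_k}/w^i_{n_k})\|y\|_{E_i}$. By (α) and Lemma 1(i), $Gy$ is a solution in $F_i$.

If there is an upstream end, property 3 gives $u\notin F_i$. Otherwise $I=\mathbb N$ and $\sigma=1$. In both cases the solution is unique.

If $f_ke^{\beta d_k}\to\infty$, then (12) rules out $|G|\le DK_\beta$. The only other invariant family of projections is $1-P_n$. Its Green function satisfies $|G'(n,m)|=u_n/u_m$ for $m=n+\sigma$, so property 2 rules it out as well. ∎

## 6. Proof of Theorem C

The implication 1 ⇒ 2 is trivial.

**2 ⇒ 3.** The pair is universal; let $w$ be its profile. Suppose that condition 3 fails. We claim that for each $k$ there is an integer interval $B_k$ satisfying (β), with $\operatorname{dist}(0,B_k)\ge k$ and $d_k\ge k$.

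If the gaps $t_{n+1}-t_n$ are unbounded, take two consecutive indices. Then (β) is vacuous.

Otherwise, let $H$ bound the gaps. Take $M\ge e^{\lambda(k+H)}$ and an interval of length $M$ on which condition 3 fails. If $M$ is large enough, this interval contains a closed subinterval of length $k+2H$ disjoint from the convex hull of $\{t_j:|j|\le k\}$. The subinterval contains two points $t_m,t_n$ with $k\le|t_m-t_n|\le k+H$, and $\nu_j>M$ for all indices between them. This proves the claim.

Label the endpoints of $B_k$ so that $w_{m_k}\le w_{n_k}$, and put $f_k=k^{-2}$. Then (α) holds, and $f_ke^{\beta d_k}\to\infty$ for every $\beta>0$. Lemma 5 gives a system in $\operatorname{Adm}(E,F)\setminus\mathcal D$, a contradiction.

**3 ⇒ 1.** Let $E$ be given by (1) and let $F=\ell^\infty$. For $j\in I$, choose $p_j$ with $\nu_{p_j}\le M$ and $t_{p_j}\in[2jM,(2j+1)M]$.

For every $\lambda>0$, summing a geometric series shows that $K_\lambda$ maps $E$ into $\ell^\infty$. Uniqueness of bounded solutions follows from Lemma 1(ii), using the indices $p_j$. Hence $\mathcal D\subset\operatorname{Adm}(E,F)$.

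Conversely, suppose that the pair is properly admissible, and put $C_0=\|T\|$. By (4), $\|G(m,n)\|\le C_0\nu_n$. Suppose that $r\ge1$ of the indices $p_j$ lie strictly between $m$ and $n$. For $v\in X$, let
$$y=\sum_j\delta_{p_j}G(p_j,n)v,$$
with the sum taken over these indices. The points $t_{p_j}$ are at least $1$ apart, so $\|y\|_E\le MC_0\nu_n\|v\|$. By (3) and (4), $(Ty)_m=\pm rG(m,n)v$. Therefore
$$\|G(m,n)\|\le MC_0^2\,\nu_n/r.$$
We can thus fix $q\ge2$ such that $\|G(p_i,p_j)\|\le\frac12$ whenever $|i-j|=q$.

For arbitrary $m,n$, let $r'$ be the number of indices $p_{jq}$ strictly between them. Then $r'\ge|t_m-t_n|/(2Mq)-2$. If $r'\ge1$, factoring $G(m,n)$ through these indices by (3) gives
$$\|G(m,n)\|\le C_0M\cdot2^{-(r'-1)}\cdot C_0\nu_n.$$
If $r'=0$, use $\|G(m,n)\|\le C_0\nu_n$. So the system lies in $\mathcal D_\beta$ with $\beta=(\log2)/(2Mq)$. ∎

## 7. Proof of Theorem D

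Here (U) is equivalent to $\lambda>\varepsilon/2$. Theorem B therefore gives the existence statement. It also shows that three pairs suffice when $\beta<\lambda$, and two when $\beta\le\lambda-\varepsilon$. Since $\nu_n\to\infty$, Theorem C shows that one pair never suffices. Two lower bounds remain, and we assume $\lambda>\varepsilon/2$ from now on.

Let $H=\sup_n(t_{n+1}-t_n)$. Let $(E,F)$ be universal with profile $w$, and let $0\le p_0<p_1<\cdots$ be indices with $t_{p_{j+1}}-t_{p_j}$ bounded. For $p_j\le n<p_{j+1}$ we have
$$\omega_n/\nu_n=e^{(\lambda-\varepsilon)t_n}\le Ce^{(\lambda-\varepsilon)t_{p_j}}e^{-\lambda|t_n-t_{p_j}|}.$$
Hence
$$\big\|(\omega/\nu)\mathbf 1_{[p_j,p_{j+1})}\big\|_F\le Ce^{(\lambda-\varepsilon)t_{p_j}}w_{p_j}.\tag{13}$$
By Lemma 4(i) and the completeness of $F$,
$$\sum_je^{(\lambda-\varepsilon)t_{p_j}}w_{p_j}=\infty.\tag{14}$$

### 7.1 Two pairs do not suffice when $\beta>\lambda-\varepsilon$

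Suppose that two pairs suffice, and let $w^1,w^2$ be their profiles. Fix $\gamma$ with $\max\{0,\lambda-\varepsilon\}<\gamma<\beta$.

*Step 1.* There are $L>\lambda H/\gamma$ and $n_*\ge0$ such that
$$\max_{i=1,2}\frac{w^i_m}{w^i_n}\ge e^{\gamma|t_m-t_n|}\quad\text{whenever } m,n\ge n_*\text{ and }L\le|t_m-t_n|\le L+2H.\tag{15}$$
Otherwise, for every large integer $k$ there are arbitrarily large $m_k,n_k$ with $k\le d_k\le k+2H$ and $w^i_{m_k}/w^i_{n_k}<e^{\gamma d_k}$ for both $i$. Since $\nu_j\to\infty$, we can take them larger than $k$ and so large that (β) holds. For $f_k=k^{-2}e^{-\gamma d_k}$, condition (α) holds and $f_ke^{\beta d_k}\to\infty$. Lemma 5 then contradicts $\operatorname{Adm}(\mathcal F)\subset\mathcal D_\beta$.

*Step 2.* Call $(n,m)$ a *window* if $n_*\le n<m$ and its length $d=t_m-t_n$ lies in $[L,L+2H]$. Apply (15) in both orders. Across each window, one of $\log w^1,\log w^2$ rises by at least $\gamma d$, and the other falls by at least $\gamma d$.

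Moving one endpoint by one index changes each increment by at most $\lambda H<\gamma L$. So two windows related by such a move have the same falling profile.

Start with a window whose left endpoint is $n_*$. If the length is at most $L+H$, advance the right endpoint by one. Otherwise advance the left endpoint by one. Repeating this gives a chain of windows whose left endpoints run through all $n\ge n_*$. The same profile, say $w$, falls on all of them.

*Step 3.* Put $p_0=n_*$, and choose $p_{j+1}$ so that $(p_j,p_{j+1})$ belongs to the chain. Then $w_{p_j}\le Ce^{-\gamma t_{p_j}}$ and $t_{p_j}\ge jL$. Since $\gamma>\lambda-\varepsilon$, the series in (14) converges, a contradiction.

### 7.2 Countably many pairs do not suffice when $\beta=\lambda$

Let $(E_i,F_i)$, $i\ge1$, be universal pairs with profiles $w^i$. We construct a scalar system outside $\mathcal D_\lambda$ for which all of them are properly admissible.

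Choose $0=p_0<p_1<\cdots$ with $H\le t_{p_{j+1}}-t_{p_j}\le2H$. By Lemma 4(iii), the sequence $W^i_n=e^{\lambda t_n}w^i_n$ is nondecreasing. Since $\sum_je^{-\varepsilon t_{p_j}}<\infty$, (14) shows that $W^i_n\to\infty$.

Put $a_n=\omega_n/\nu_n$ for $n\ge0$ and $a_n=1/\omega_n$ for $n<0$. By (13) and dominated convergence, as $n\to+\infty$,
$$\rho^i_n:=\frac{\|a\mathbf 1_{\{m<n\}}\|_{F_i}}{W^i_n}\le\frac{\|1/\omega\|_{F_i}}{W^i_n}+C\sum_{j:\,p_j\le n}e^{-\varepsilon t_{p_j}}\frac{W^i_{p_j}}{W^i_n}\longrightarrow0.$$
Choose $1\le n_1<n_2<\cdots$ with $\rho^i_{n_k}\le k^{-3}$ for all $i\le k$.

For a set $S$ of positive integers, let $a^S$ be $a$ with the entries at $n_k$, $k\in S$, replaced by zero. If $S\cap S'$ is finite, then $a^S$ and $a^{S'}$ cannot both lie in $F_i$. Otherwise $a\in F_i$, contrary to Lemma 4(i).

There are uncountably many infinite sets of positive integers with pairwise finite intersections. (Enumerate $\mathbb Q$ and take one rational sequence converging to each irrational number.) Each $i$ excludes at most one of these sets. Hence there is an infinite $S$ with $a^S\notin F_i$ for all $i$.

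Let $u_{n_k}=a_{n_k}/k$ for $k\in S$, and let $u_n=a_n$ at all other indices. Consider the system $\Sigma(-1,v)$ with $v=e^{-\lambda t}u$.

*Uniqueness.* Since $u\ge a^S$, we have $u\notin F_i$. So solutions in $F_i$ are unique.

*Existence.* We have $v\le1$ everywhere, and $v_n\ge1/\nu_n$ unless $n=n_k$ with $k\in S$. By (11), $|G(m,n)|\le K_\lambda(m,n)$ outside these exceptional columns. For $y\in E_i$ and $k\in S$, Lemma 4(iii) gives
$$\|G(\cdot,n_k)y_{n_k}\|_{F_i}\le k\,\nu_{n_k}e^{-\lambda t_{n_k}}|y_{n_k}|\,\|a\mathbf 1_{\{m<n_k\}}\|_{F_i}\le C_i\,k\,\rho^i_{n_k}\|y\|_{E_i}.$$
This is summable in $k$. By Lemmas 4(ii) and 1(i), $Gy$ is a solution in $F_i$.

*Failure of the dichotomy.* For $k\in S$ we have $|G(0,n_k)|=kK_\lambda(0,n_k)$, so the projections $P_n=0$ do not give exponent $\lambda$. The projections $P_n=1$ would require $u_m\le Ce^{-\lambda t_m}$ for $m\ge0$. But $a^S\notin F_1$ implies that $u_m=e^{(\lambda-\varepsilon)t_m}$ for infinitely many $m\ge0$, and $\lambda-\varepsilon>-\lambda$. Hence the system is not in $\mathcal D_\lambda$. ∎
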